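\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RePair}{\textnormal{\textsf{Re-Pair}}\xspace}
\newcommand{\Greedy}{\textnormal{\textsf{Greedy}}\xspace}
\newcommand{\rhs}{|\mathrm{rhs}(G)|}

\title{Re-Pair is optimal for finite-state sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With the usual encodings of a grammar, the compressors \RePair and \Greedy were known to come within a constant factor of the entropy, $3/2$ at best.
The factor $1$ required stopping them early or using a specially designed encoder.
We show that the unmodified \RePair attains the entropy rate of every finite-state source of positive entropy, including memoryless, Markov and hidden Markov sources.
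On $n$ letters it almost surely creates $O(n/\log^{2-\varepsilon}n)$ rules, and its redundancy is $O(1/\log^{1-\varepsilon}n)$ bits per letter.
The same holds for \Greedy when the source has full support.
On the other hand, \RePair with these encodings is not universal: we construct a binary stationary ergodic source on which it loses the full factor $3/2$.
The main tool is a locality theorem, which also applies to byte-pair tokenization: the phrase boundaries learned from a finite-state source depend on a context only slightly longer than a phrase.
\end{abstract}

\section{Introduction}
A grammar compressor describes its input by a set of rules, each of which abbreviates a repeated substring, and then writes the rules in binary.
The best-known method of this kind is \RePair~\cite{LM}, which keeps replacing a most frequent pair of adjacent symbols until no pair repeats.
Under the name of byte-pair encoding, the same procedure is used to build the vocabularies of language models.
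Its relative \Greedy~\cite{AL} replaces the substring that shortens the grammar most.

The first question about a compressor is whether it reaches the entropy of the standard sources.
For the Lempel--Ziv algorithms the answer is classical~\cite{Shields}.
For \RePair, Navarro and Russo~\cite{NR} proved a bound of $2nH_k+o(n\log\sigma)$ bits, where $n$ is the length of the input, $\sigma$ the size of the alphabet and $H_k$ the empirical entropy of order $k=o(\log_\sigma n)$.
Ga\'nczorz~\cite{Gan} analysed encodings modelled on those used in practice and lowered the factor to $3/2$, both for \RePair and for \Greedy.
He also obtained the factor $1$ for runs that are stopped early, and showed that $3/2$ is tight for alphabets of size $\Theta(n)$.

The obstacle is the dictionary.
A rule may cost about $\log n$ bits, and the general bound on the number of rules is $O(n/\log n)$.
So the dictionary of a complete run could take a constant fraction of the output.
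To our knowledge this had not been excluded even for fair coin tosses, nor had it been shown to happen for any ergodic source of positive entropy.

\paragraph{Our contribution}
We settle both questions.
A \emph{finite-state source} $\mu$ is a letter-by-letter image of a stationary irreducible finite Markov chain.
The output of a compressor consists of a starting string $S'$ and a set $G$ of further rules, whose right-hand sides have total length $\rhs$.
The encodings are those of~\cite{Gan} and are recalled in Section~\ref{sec:enc}.
All results hold for every way of breaking ties.

\begin{theorem}\label{thm:opt}
Let $S$ consist of the first $n$ letters of a finite-state source $\mu$ with entropy rate $h>0$, and let $(S',G)$ be the output of \RePair on $S$.
For every $\varepsilon>0$, almost surely,
\[
\rhs=O\bigl(n/\log^{2-\varepsilon}n\bigr),
\]
and the naive, incremental and entropy encodings of $(S',G)$ take at most
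\[
-\log\mu(S)+O\bigl(n/\log^{1-\varepsilon}n\bigr)=nh+o(n)
\]
bits.
If every word has positive probability, the same holds for \Greedy with the naive and entropy encodings.
\end{theorem}

Optimality of a dictionary compressor is usually deduced from an inequality that holds for every string, and it then extends to all ergodic sources.
Theorem~\ref{thm:opt} has no such extension.

\begin{theorem}\label{thm:erg}
There is a binary stationary ergodic source with entropy rate $h>0$ for which the following holds almost surely.
If $b_n$ is the number of bits used by \RePair on the first $n$ letters, then $\limsup b_n/(nh)\ge 3/2$ for the incremental and entropy encodings, and $\limsup b_n/(nh)\ge2$ for the naive and fully naive encodings.
\end{theorem}

For an ergodic source the limit of $H_k$ tends to $h$ as $k$ grows.
Hence the constants $3/2$ of~\cite{Gan} and $2$ of~\cite{NR} are optimal already for binary strings.

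Theorem~\ref{thm:opt} rests on a structural property of the learned rules.
Let $D_s$ be the list of rules that \RePair creates before the highest frequency of a pair falls below about $n2^{-s}$; the exact definition, which covers \Greedy too, is in Section~\ref{sec:def}.
Applied in order, these rules cut any word into phrases of length $O(s)$.
A word $u$ is \emph{synchronizing} for $D_s$ if it has a position at which every word $vuv'$ is cut.

\begin{theorem}\label{thm:sync}
Let the source and the compressor be as in Theorem~\ref{thm:opt}.
For every $\alpha>1$ there is a constant $B$ such that almost surely, for all large $n$ and all integers $1\le s\le(\log n)/5$ and $t\ge1$, the words of length $t\lceil Bs^\alpha\rceil$ that are not synchronizing for $D_s$ have total probability at most $2^{-t}$.
\end{theorem}

\paragraph{Related results}
Kieffer and Yang~\cite{KY} designed an encoder that makes every irreducible grammar transform universal, and Ochoa and Navarro~\cite{ON} bounded its output by $nH_k+o(n\log\sigma)$.
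That encoder avoids paying for one occurrence of each nonterminal, so its analysis needs no bound like the first one in Theorem~\ref{thm:opt}.
D\k{e}bowski~\cite{Deb} proved universality of a symbol-by-symbol encoder for grammars chosen to minimize the encoded length.
Benedetto, Caglioti and Gabrielli~\cite{BCG} studied pair substitutions on infinite ergodic sequences, where the dictionary costs nothing.
Rajaraman, Jiao and Ramchandran~\cite{RJR} showed that a sequential variant of byte-pair encoding, followed by a unigram model, comes within a factor of about $2$ of the entropy of a Markov source.

Berglund and van der Merwe~\cite{BM} bounded the lookahead needed to apply an arbitrary list of pair rules in terms of the number of rules, which for $D_s$ is exponential in $s$.
Counting chains with monotone priorities is a standard way to prove that a random greedy process is local, see e.g.~\cite{NO}.
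We use this idea too, but our priorities are frequencies computed from the text itself, and the independence needed for the count has to be established first.

\section{Strings, sources and cuts}\label{sec:def}
The alphabet has a fixed size $\sigma$, logarithms are binary, and $L=\log n$.
The \emph{positions} of a word $u$ are the boundaries $0,\dots,|u|$ of its letters, and $u(x,y]$ is the subword between positions $x$ and $y$.
Constants may depend on the source and on fixed exponents such as $\alpha$ and $\varepsilon$.
All proofs are given in the Appendix.

Both compressors keep a \emph{working string}, initially $S$ and finally $S'$.
In step $j$ they choose a word $\gamma_j$ of at least two symbols, replace its occurrences from left to right by a new nonterminal, and add the corresponding rule.
\RePair replaces in the working string only, while \Greedy also replaces in the earlier rules.
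Let $f(\gamma)$ be the largest number of disjoint occurrences of $\gamma$ in these strings.
The \emph{score} of $\gamma$ is $(f(\gamma)-1)(|\gamma|-1)$.
\RePair chooses a pair of maximal score, \Greedy chooses a word of maximal score, and both stop when no score is positive.
We write $\tau_j$ for the score of $\gamma_j$ and $w_j$ for its expansion into letters.

Distinct symbols have distinct expansions; see~\cite{NR} for \RePair and~\cite{Char} for \Greedy.
Consequently, for \RePair, and by the stopping condition for \Greedy, a pair of symbols occurs at most twice in the right-hand sides of the final $G$.

Except in the proof of Theorem~\ref{thm:erg}, the source $\mu$ is as in Theorem~\ref{thm:opt}.
The \emph{information} of a word is $\iota(u)=-\log\mu(u)$.
For $|u|\ge\rho$ we put $\iota_\rho(u)=\iota(u(0,\rho])+\iota(u(\rho,|u|])$.

\begin{lemma}\label{lem:source}
There are integers $C,d\ge1$ with the following properties.
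\begin{enumerate}
\item[(a)] $\mu(uv)\le C\mu(u)\mu(v)$ for all words $u,v$.
\item[(b)] Extending a word by $d$ letters at either end increases $\iota$ by at least $1$.
\item[(c)] At most $r2^t$ nonempty words of length at most $r$ have $\iota\le t$. For $W\ge\log C$, the words of a given length with $|\iota-\iota_\rho|>W$ have total probability at most $2^{-W}$.
\item[(d)] The words of length $r$ starting at two given distinct positions are equal with probability at most $C2^{-\lfloor r/d\rfloor}$.
\end{enumerate}
\end{lemma}

The rules depend on $S$, so we need estimates that hold for all short lists of rules at once.
A \emph{test} is a set $E$ of words of a common length at most $L^5$.
The string $S$ \emph{passes} it if the number of occurrences of words from $E$ in $S$ differs from $n\mu(E)$ by at most $n^{3/4}$.

\begin{lemma}\label{lem:tests}
For each $n$ fix a family of at most $2^{n^{1/3}}$ tests.
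Almost surely, for all large $n$, the string $S$ passes all of them, and every word occurring twice in $S$ has length $O(L)$.
\end{lemma}

Each test used below is specified by $O(1)$ integers up to $n$, and possibly by a word of length $O(L)$ or a list of $O(n^{1/5})$ rules of length $O(L)$.
We put all such tests in the family, and from now on we assume that $n$ is large and that $S$ satisfies the conclusion of Lemma~\ref{lem:tests}.

A list of rules is applied to an arbitrary word by performing its replacements in order, each from left to right.
The boundaries of the resulting symbols are the \emph{cuts} of the word.
Cuts can only disappear as more rules are applied.
A position of $u$ is \emph{forced} if it is a cut of $vuv'$ for all $v,v'$.
Thus $u$ is synchronizing if it has a forced position, and a word containing a synchronizing word is synchronizing.
An interval $(x,y]$ is \emph{open} if $x$, $y$ and some position strictly between them are cuts.
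For pair rules the first claim below is well known, see~\cite{BM}.

\begin{lemma}\label{lem:split}
If $x<y$ are cuts of $u$, then the symbols between them are those obtained by applying the list to $u(x,y]$ alone.
In particular, if a cut $x$ of $u$ is preceded and followed by synchronizing words of length $\rho$, then the middle position of $u(x-\rho,x+\rho]$ is forced.
\end{lemma}

The \emph{time} of step $j$ is $\theta_j=\log(n/\tau_j)$.
The list $D_s$ consists of the steps with $\theta_j\le s$.
By ``at time $s$'' we mean ``after applying $D_s$'', and the cuts of $S$ at that moment are its \emph{$s$-cuts}.

\begin{lemma}\label{lem:time}
The times $\theta_j$ are nondecreasing. There is an integer $A$ such that for all integers $1\le s\le L/5$:
\begin{enumerate}
\item[(a)] $D_s$ has $O(2^s)$ steps, and their values $f(\gamma_j)$ sum to at most $2n$;
\item[(b)] every step $j$ of $D_s$ has $|w_j|\le As$ and $\iota(w_j)\le\theta_j+\log(2As)$;
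\item[(c)] at time $s$ every word has at most $4n2^{-s}$ open occurrences in $S$, and $S$ has $O(n/s)$ cuts.
\end{enumerate}
\end{lemma}

\section{Entropy bounds for \RePair and \Greedy}\label{sec:bounds}
\subsection{Encoding of grammars}\label{sec:enc}
Let $G$ have $N$ rules, and let $S_G$ be the concatenation of $S'$ and the right-hand sides of $G$.
We write $H_0$ for the zeroth-order empirical entropy.
We need only the sizes of the four encodings of~\cite{Gan}.
Each takes the following number of bits, plus $O(|S_G|)$.
\begin{itemize}
\item \emph{Fully naive}: $|S_G|\log(\sigma+N)$. All symbols get codes of the same length.
\item \emph{Naive}: $|S'|H_0(S')+\rhs\log(\sigma+N)$. Only the starting string is entropy-coded.
\item \emph{Incremental}, for rules of length two: $|S'|H_0(S')+N\log(\sigma+N)$. The rules are sorted, and their first symbols are stored as differences.
\item \emph{Entropy}: $|S_G|H_0(S_G)$.
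\end{itemize}
The proof of Theorem~\ref{thm:opt} also covers every encoding that entropy-codes $S'$ and spends $O(\log n)$ bits per symbol of $G$.
Theorem~\ref{thm:erg} concerns the four encodings above.
It makes no claim about encoders that store many rules jointly as a set, as some of those in~\cite{LM} do.

\subsection{Finite-state sources}\label{sec:fs}
Few words have information much below $L$, and few words with information much above $L$ occur twice in $S$.
So a large dictionary requires many pairs of cuts that enclose almost exactly $L$ bits of information.
We have no description of the final cuts, but they are among the $s$-cuts for $s$ slightly below $L$, say $s=L^{1-\varepsilon}$.
These have density $O(1/s)$, and by Theorem~\ref{thm:sync} they can be recognized from $o(L)$ surrounding letters.
Two such cuts at distance $\Omega(L)$ are therefore almost independent, which leaves about $n/s^2$ pairs.

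The next two lemmas make this precise.
Given a set $F$ of words of length $2\rho$, call a position \emph{marked} if the $2\rho$ letters centred at it form a word of $F$.

\begin{lemma}\label{lem:marks}
Let $X$ be a two-sided sequence drawn from $\mu$, and let $J_1,\dots,J_m$ be real intervals.
The expected number of sequences $0=p_0<\dots<p_m$ of marked positions with $p_i-p_{i-1}\ge2\rho$ and $\iota_\rho(X(p_{i-1},p_i])\in J_i$ for all $i$ is at most
\[
\mu(F)\prod_{i=1}^m Cd\,(|J_i|+1)\,\mu(F).
\]
\end{lemma}

Call $\alpha>1$ \emph{admissible} if the conclusion of Theorem~\ref{thm:sync} holds for it.

\begin{lemma}\label{lem:local}
Let $\alpha$ be admissible and $0<\delta<1/\alpha$.
Let $x\le L$ be large, $s'=\lfloor x^\delta\rfloor$ and $\rho=\Theta(x)$.
Let $F$ consist of the words of length $2\rho$ whose middle position is forced for $D_{s'}$.
Then $\mu(F)=O(x^{-\delta})$, and all but $nx^{-\omega(1)}$ of the $s'$-cuts of $S$ are marked.
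\end{lemma}

\subsection{An ergodic source}\label{sec:erg}
As in the large-alphabet example of~\cite{Gan}, we make \RePair create many rules that are used exactly twice.
Over a fixed alphabet their symbols have to be built first.
So we use a hierarchy of blocks that \RePair is forced to discover level by level.
We first work over $2^{10}$ letters.

A \emph{tag} consists of a one-bit \emph{type} and a four-bit \emph{label}, and a letter is a pair of tags.
We define sets $\Gamma_j$ of \emph{cores}, with $|\Gamma_j|=2^{m_j}$, $m_0=0$ and $\Gamma_{j+1}\subseteq\{0,1\}^4\times\Gamma_j\times\Gamma_j$.
Two tags $x,y$ and a core in $\Gamma_j$ determine, injectively, a \emph{block of level $j$}, which has $2^j$ letters:
\[
\langle x,y,c\rangle_0=(x,y),\qquad
\langle x,y,(b,c_0,c_1)\rangle_{j+1}=\langle(0,b),x,c_0\rangle_j\,\langle(1,b),y,c_1\rangle_j .
\]
The set $\Gamma_{j+1}$ is the full product except at one \emph{special} level for each \emph{stage}.
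The first stage is $k=10$.
For a stage $k$ put
\[
\kappa=m_k,\qquad M=2^{\kappa-k},\qquad Q=2^{(k+13)M}.
\]
Its special level is $\kappa+2$, and the next stage is $2\kappa$.

Blocks of level $\kappa$ are called \emph{quarters}; each consists of $M$ blocks of level $k$.
Sort the cores $c\in\Gamma_\kappa$ by the multiset of level-$k$ blocks of $\langle0,0,c\rangle_\kappa$, and cut the sorted list into $Q$ equal parts.
A core of level $\kappa+2$ belongs to $\Gamma_{\kappa+2}$ if the cores of its first and third quarter lie in the same part, and so do those of its second and fourth quarter.
We call such quarters \emph{partners}.

We have $m_1=4$. The ratio $m_j/2^j$ grows by $4/2^j$ at an ordinary level $j$, and falls by at most $(k+13)2^{-k-1}$ at the special level of stage $k$.
So for $j\ge1$ it stays at least $1$, and it converges to some $h_0\ge1$.
In particular $m_\kappa\ge Mm_k\ge\log Q$, and the parts are well defined.

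To define the source, choose uniformly at random a \emph{grid}, that is, nested partitions of the line into intervals of length $2^j$, $j\ge0$.
Every grid interval is filled with a block.
The type of its first tag says whether the interval is a left or a right half.
Its second tag is the first tag of the grid interval whose midpoint is the right end of the block.
Given the grid, the two labels and the core of a block are uniform and independent.
Two adjacent grid blocks of the same level are \emph{aligned} if they are the halves of one grid block, and \emph{misaligned} otherwise.
Their first tags have types $0,1$ in the former case and $1,0$ in the latter.

\begin{lemma}\label{lem:blocks}
This defines a stationary ergodic source with entropy rate in $[h_0/2,h_0]$.
Given the grid, an aligned pair of level $j$ is uniform on at most $2^{2m_j+12}$ values, and a misaligned pair takes each value with probability at most $2^{-2m_j-16}$.
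\end{lemma}

For a stage $k$, let $R$ consist of the first $k2^{\kappa+2}$ letters. It has room for $P=4kM$ blocks of level $k$.
From now on we count only occurrences on the grid.
A level-$k$ block of $R$ is a \emph{twin} if it occurs exactly twice in $R$, and each of the four misaligned level-$(k-1)$ pairs across the ends of these occurrences occurs only once.

\begin{lemma}\label{lem:sample}
Let $e_j=2^{\kappa-j-1}2^{-2m_j-16}$. With probability tending to $1$ along the stages:
\begin{enumerate}
\item[(a)] in every quarter that meets $R$, and for every $j\le k-2$, each level-$(j+1)$ block occurs at least $3e_j$ times and each misaligned level-$j$ pair at most $2e_j$ times; moreover, each level-$(k-1)$ block occurs there $O(M2^{-m_{k-1}})$ times;
\item[(b)] all but $o(P)$ of the level-$k$ blocks of $R$ are twins.
\end{enumerate}
\end{lemma}

By (a), \RePair assembles the blocks up to level $k-1$.
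By (b), it then creates about $P/2$ rules, at about $\kappa$ bits each, while the entropy of the working string stays about $P\kappa$.
Theorem~\ref{thm:erg} follows once the letters are written in a suitable binary code.

\section{Synchronization of cuts}\label{sec:sync}
We now turn to Theorem~\ref{thm:sync}.
Fix an integer $K$ with $2^{-\lfloor K/20\rfloor}\le1/(8C)$.
For a large integer $s\le L/5$ put
\[
s_1=\lfloor s/K\rfloor,\qquad \ell=As,\qquad \lambda=\lfloor s_1/(2\log\sigma)\rfloor,\qquad W=\log^2s .
\]
A step $j$ is \emph{late} if $s_1<\theta_j\le s$.
Asymptotic notation in this section refers to $s\to\infty$, uniformly in $n$ and $S$.

Take an interval $(a,b]$ of $S$ and a word $T=v\,S(a,b]\,v'$, with positions numbered so that the common part has the same coordinates in both.
Apply the rules to $S$ and $T$ in parallel.
A \emph{common cut} is a position in $[a,b]$ that is a cut of both words.
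The smallest and the largest one are the left and the right \emph{frontier}.
They move only inwards, and by Lemma~\ref{lem:split} the two words have the same symbols between them.

\begin{definition}
An interval $Z=(z_0,z_1]$ of $S$ is \emph{crossed} from the left if the following holds for some such $T$ with $a\le z_0-2\ell$ and some late step $j^*$.
At time $s_1$ the left frontier is at most $z_0$.
Before step $j^*$ it is at most $z_1$, and the right frontier is at least $z_1+2\ell$.
After step $j^*$ there is no common cut up to $z_1$.
Crossing from the right is symmetric.
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $1<\alpha\le4$. If only $o(1)\cdot n$ intervals of length $\lceil s^\alpha\rceil$ are crossed, then $\alpha$ is admissible.
\end{lemma}

A frontier that travels far has to move quickly, since it has only $s$ units of time.
This leaves two kinds of traces in $S$.

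\begin{definition}
A \emph{near miss} with delay $\eta$ is an occurrence in $S$ of a word $w_j$, for a step $j$ of $D_s$, with three properties: it overlaps no other occurrence of $w_j$; it is open before some step $j'\le j$ with $\theta_{j'}\ge\theta_j-\eta$; and step $j$ does not replace it in the working string.

A \emph{staircase} with $m$ steps is an increasing or decreasing sequence of $m+1$ $s_1$-cuts such that the words $u_1,\dots,u_m$ between consecutive terms have lengths in $[\lambda,\ell]$ and satisfy
\[
t_{i-1}-2W\le\iota(u_i)\le t_i+2W\qquad\text{for some }0\le t_0\le\dots\le t_m\le s .
\]

An interval of $S$ carrying a word $u$ with $|u|\le\ell$ is \emph{bad} if
\begin{enumerate}
\item[(B1)] it is open at an integer time $t\in[s_1,s]$, and $|u|<\lambda$ or $\iota(u)<t-W$; or
\item[(B2)] $|u|\ge\lambda$ and it overlaps another occurrence of $u$.
\end{enumerate}
\end{definition}

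\begin{lemma}\label{lem:cross}
There are $ns^{-\omega(1)}$ bad intervals.
Let $Z$ be a crossed interval that meets none of them, let $|Z|\ge20\ell$, and put $m=\lfloor|Z|/(10\ell)\rfloor$.
Then $Z$ contains $m$ near misses with delay $s/m$, and a staircase with $m$ steps.
\end{lemma}

Near misses are rare for a deterministic reason: a word that had many more occurrences a moment ago would have been chosen earlier.
This gives a polynomial bound.

\begin{lemma}\label{lem:four}
The exponent $4$ is admissible.
\end{lemma}

Once some exponent is admissible, the cuts of an earlier time are almost independent along a staircase, and Lemma~\ref{lem:marks} shows that long staircases are unlikely.

\begin{lemma}\label{lem:boot}
If $\alpha$ is admissible, then so is every $\beta$ with $2-1/\alpha<\beta<2$.
\end{lemma}

By the last two lemmas, the infimum $\alpha_*\ge1$ of the admissible exponents satisfies $\alpha_*\le2-1/\alpha_*$.
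So $(\alpha_*-1)^2\le0$.
Every exponent larger than an admissible one is admissible, and Theorem~\ref{thm:sync} follows.

\appendix
\section*{Appendix}
\section{Proofs for Section~\ref{sec:def}}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
(a) Let $\pi$ be the stationary distribution of the chain.
Given the past and the state $z$ that emits the first letter of $v$, the probability of $v$ is at most $\mu(v)/\pi(z)$.
Take $C\ge1/\min_z\pi(z)$.

(b) If there were words of every length with probability above $1/(2C)$, K\"onig's lemma would give an infinite sequence of positive probability.
As $h>0$, this contradicts the Shannon--McMillan--Breiman theorem.
So all words of some length $d$ have probability at most $1/(2C)$, and (a) applies.

(c) The probabilities of the words of each length sum to $1$, which gives the first claim.
By (a), $\iota\ge\iota_\rho-\log C$.
For fixed $|u|$ and $|v|$, the words $uv$ with $\mu(uv)<2^{-W}\mu(u)\mu(v)$ have total probability at most $2^{-W}$.

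(d) Given the letters before the second position, equality forces a single value of the next $r$ letters, even if the two intervals overlap. Apply (a) and (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Fix a test of length $r$ and reveal the states of the chain one by one.
Changing the state just revealed changes the conditional expectation of the number of occurrences by $O(r)$.
Indeed, at most $r$ windows contain that state.
The later windows contribute $O(1)$ in total, because the partial sums of $\sum_t(\mathbf P^t(z,\cdot)-\pi)$ are bounded for an irreducible transition matrix $\mathbf P$.
By Azuma's inequality the test is failed with probability $\exp(-\Omega(n^{1/2}/L^{10}))$.
A union bound and the Borel--Cantelli lemma give the first claim.
The second follows in the same way from Lemma~\ref{lem:source}(d) with $r=4d\lceil L\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
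No replaced occurrence straddles $x$ or $y$.
So in every step the left-to-right scan makes the same choices between $x$ and $y$ as it does on that part alone.
For the second claim, take a forced position on each side of $x$.
Both are cuts in every context, so the cuts between them do not depend on the context.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
For \RePair, a step can only lower the frequency of an old pair, and a pair containing the new symbol has at most $f(\gamma_j)$ disjoint occurrences.
For \Greedy, take disjoint occurrences of a word after step $j$.
Expand the new symbol in them, and move those that lie in the new rule to one replaced occurrence of $\gamma_j$.
This gives equally many disjoint occurrences, before the step, of a word that is at least as long.
So in both cases $\tau_{j+1}\le\tau_j$.

(a) Step $j$ reduces the total length of the working string and the rules by $\tau_j-1$.
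In $D_s$ we have $\tau_j\ge n2^{-s}\ge3$ and $f(\gamma_j)\le\tau_j+1\le2(\tau_j-1)$.

(b) The word $w_j$ has at least $f(\gamma_j)\ge\tau_j/|w_j|$ disjoint occurrences in $S$.
For \Greedy, to see this, place each rule at one of its nodes in the derivation tree.
Hence $|w_j|=O(L)$, and the test $\{w_j\}$ gives
$\mu(w_j)\ge2^{-\theta_j}/|w_j|-n^{-1/4}\ge2^{-\theta_j}/(2|w_j|)$.
By Lemma~\ref{lem:source}(b), $\lfloor|w_j|/d\rfloor\le s+\log(2|w_j|)$, so $|w_j|=O(s)$.

(c) At time $s$ a pair has at most $n2^{-s}+1$ disjoint occurrences, so at most $4n2^{-s}$ occurrences in all.
By Lemma~\ref{lem:split}, all open occurrences of a word start with the same pair.
Now consider the intervals spanned by two adjacent symbols.
There are $O(2^{s/2})$ words shorter than $s/(2\log\sigma)$, so $O(n2^{-s/2})$ of these intervals are that short.
The others number $O(n/s)$, since their total length is at most $2n$.
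\end{proof}

\section{Proofs for Section~\ref{sec:bounds}}
\subsection{Proofs for Section~\ref{sec:fs} (Finite-state sources)}

\begin{proof}[Proof of Lemma~\ref{lem:marks}]
We use induction on $m$; the case $m=0$ is clear.
Fix $p_0,\dots,p_{m-1}$, and condition on the letters of $X(-\rho,a]$, where $a=p_{m-1}+\rho$.
They decide all conditions on $p_0,\dots,p_{m-1}$.
They also turn the last condition into $\iota(X(a,p_m])\in J$ for a fixed translate $J$ of $J_m$.
This event and the marking of $p_m\ge a+\rho$ depend only on later letters.
By Lemma~\ref{lem:source}(a) and stationarity, the conditional expectation of the number of choices of $p_m$ is at most
\[
C\sum_{r\ge\rho}\Pr\bigl[\,0\text{ is marked and }\iota(X(-r,0])\in J\,\bigr].
\]
By Lemma~\ref{lem:source}(b), for each $X$ at most $d(|J|+1)$ values of $r$ satisfy the second condition.
So the expression is at most $Cd(|J|+1)\mu(F)$.
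\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Marked positions of $S$ are $s'$-cuts, so Lemma~\ref{lem:time}(c) and the test $F$ give $\mu(F)=O(1/s')$.
By Lemma~\ref{lem:split}, an unmarked $s'$-cut is within $\rho$ of an end of $S$, or is preceded or followed by a word of length $\rho$ that is not synchronizing for $D_{s'}$.
These words form a test of probability $2^{-\Omega(x^{1-\alpha\delta})}$.
The error of the test is $n^{3/4}\le n2^{-x/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We may assume $\varepsilon<1$.
Put $\delta=1-\varepsilon/3$, $s'=\lfloor L^\delta\rfloor$, $\rho=\lfloor L/(4\log\sigma)\rfloor$ and $W=\log^2L$.
By Theorem~\ref{thm:sync} we can apply Lemma~\ref{lem:local} with $x=L$; let $F$ be the resulting set.

It suffices to count the adjacent pairs of symbols in the right-hand sides of $G$, as there are at least $\rhs/2$ of them.
For each nonterminal choose one of its nodes in the derivation tree.
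Each pair then spans an interval of $S$.
Different pairs span different intervals, because the interval determines the node and its two children.
The word $w$ carried by such an interval has two disjoint occurrences in $S$, so $|w|=O(L)$.
A given $w$ arises from $O(L)$ pairs: the splitting point determines the two symbols, and a pair occurs at most twice.

We discard four kinds of intervals.
\begin{enumerate}
\item Those with $|w|<2\rho$. There are at most $\sqrt n$ such words.
\item Those with $\iota(w)<L-W$. By Lemma~\ref{lem:source}(c) there are $O(Ln2^{-W})$ such words.
\item Those with $\iota(w)>L+W$. Let $Y_i$ count the words of length $O(i)$ with $\iota>i+6\log i$ that have two disjoint occurrences among the first $2^i$ letters. By Lemma~\ref{lem:source}(a),
\[
\mathbb E\,Y_i\le C4^i\sum_w\mu(w)^2=O(2^i/i^5),
\]
where the sum is over the words of that length and information. By Markov's inequality and the Borel--Cantelli lemma, almost surely $Y_i\le2^i/i^3$ for all large $i$. With $i=\lceil L\rceil$ this leaves $O(n/L^3)$ words.
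\item Those of the remaining intervals that have an unmarked end, or $|\iota(w)-\iota_\rho(w)|>W$. The symbols of the working string at time $s'$ are nodes of the final derivation tree, of length at most $As'<2\rho$. So the parent node of a remaining pair lies strictly above these nodes, and both ends of its interval are $s'$-cuts. By Lemma~\ref{lem:local}, and by Lemma~\ref{lem:source}(c) with one test per length, we discard $nL^{-\omega(1)}$ intervals here.
\end{enumerate}
In total $O(n/L^2)$ intervals are discarded.
Each of the others has marked ends, length at least $2\rho$, and $\iota_\rho(w)\in[L-2W,L+2W]$.
By Lemma~\ref{lem:marks} with $m=1$, again with one test per length, their number is
\[
O\bigl(nW\mu(F)^2+Ln^{3/4}\bigr)=O\bigl(nW/L^{2\delta}\bigr)=O\bigl(n/L^{2-\varepsilon}\bigr).
\]

We estimate the encodings by assigning probabilities to phrases, following~\cite{Gan}.
Let $r=O(L)$ bound the lengths of the expansions of all symbols.
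Give the symbol with expansion $y$ the weight $\mu(y)/(2r)+1/(2(\sigma+n))$.
The expansions are distinct, so the weights sum to at most $1$.
By Gibbs' inequality, $|u|H_0(u)$ is at most the sum of $-\log(\text{weight})$ over the symbols of $u$.
If $y_1,\dots,y_c$ are the expansions of the symbols of $S'$, then $\sum_i\iota(y_i)\le\iota(S)+c\log C$ by Lemma~\ref{lem:source}(a).
Also $c=O(n/L)$, by Lemma~\ref{lem:time}(c) with $s=\lfloor L/5\rfloor$.
So each of the three encodings takes at most
\[
\iota(S)+O(c\log L)+O(\rhs\,L)=\iota(S)+O(n/L^{1-\varepsilon})
\]
bits. Finally, $\iota(S)=nh+o(n)$ almost surely by the Shannon--McMillan--Breiman theorem.
\end{proof}

\subsection{Proofs for Section~\ref{sec:erg} (An ergodic source)}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
In a uniform core $(b,c_0,c_1)$, each of $c_0,c_1$ is uniform and independent of $b$.
This holds at special levels too, since the parts have equal sizes.
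So the distributions at different levels are consistent, and they define a process.
It is stationary because the distribution of the grid is shift-invariant.

An aligned pair is a block of level $j+1$ with prescribed types, so it is uniform on $2^{m_{j+1}+8}\le2^{2m_j+12}$ values.
A misaligned pair lies across the midpoint of a block of some level $i\ge j+2$.
The two level-$(i-2)$ blocks next to this midpoint are not partners.
Their cores are therefore uniform and independent, also of the labels above them.
Descending on both sides, we see that the two cores of the pair are uniform and independent, also of the components $b$ of the cores of all their ancestors.
The four labels of the pair are such components, and they belong to four different ancestors: the two parents, the grandparent of the right block, and the parent of the level-$i$ block.
This gives the bound $2^{-2m_j-16}$.

The levels $k,\dots,\kappa$ of a stage are ordinary, so the $2M$ cores of level $k-1$ in a quarter are independent and uniform.
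The tags of a block affect at most two of its letters.
So the frequency of a fixed word $u$ in a quarter is within $O(|u|2^{-k})$ of an average of $2M$ independent identically distributed variables in $[0,1]$, whose law does not depend on the grid.
Hence the limiting frequency of $u$, which exists by the ergodic theorem, is almost surely constant. Thus the source is ergodic.

A window of $t2^j$ letters is determined by an offset and $t+1$ blocks of level $j$, so the entropy rate is at most $(m_j+10)/2^j$.
Given the grid, a window of $2^{j+1}$ letters contains a block with a uniform core, so its entropy is at least $m_j$.
Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Condition on the grid.

(a) A quarter has $2^{\kappa-j-1}$ blocks of level $j+1$, and the four combinations of types are equally frequent among them, up to $O(1)$.
By Lemma~\ref{lem:blocks}, a given block of level $j+1$ has expected count at least $(4-o(1))e_j$, and a given misaligned pair at most $e_j$.
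A block of level $k-1$ has expected count $\Theta(M2^{-m_{k-1}})$.
Since $4m_{k-2}\le\kappa$ and $\kappa\ge2^k$, we have $e_j\ge2^{\kappa/3}$ for large $k$.

Each count is a sum of $2M$ variables with values in $[0,2^k]$, each a function of one level-$(k-1)$ block and its right neighbour.
These blocks are determined by independent cores and labels, and each label appears in at most two of them.
So the count splits into $O(1)$ sums of independent variables.
By the Chernoff bound, each required inequality fails with probability $\exp(-\Omega(2^{\kappa/3-k}))$.
There are only $2^{O(\kappa)}$ inequalities.

(b) With probability $1-o(1)$ the grid puts $R$ inside one block of level $2\kappa$.
Then any two quarters meeting $R$ have independent cores unless they are partners.
In this proof a \emph{pair} is two adjacent level-$(k-1)$ blocks within one such quarter.
A \emph{coincidence} is two pairs with the same cores that do not lie in two partner quarters.
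Two given pairs, overlapping or not, form a coincidence with probability at most $2^{-2m_{k-1}}=2^{4-k}/M$.
So the expected number of coincidences is $O(k^22^{-k}M)$, and with probability $1-o(1)$ there are $o(M)$ of them.
Among any three equal pairs, two form a coincidence.
Hence the values that occur three or more times account for $o(M)$ pairs.

Now consider two partners.
There are at most $\binom{2^{k+10}M+M}{M}\le2^{(k+12)M}$ multisets of $M$ level-$k$ blocks.
So all but a fraction $2^{-M}$ of the parts contain a single multiset.
If the partners' part is of this kind, they have the same level-$k$ cores, with multiplicities.
They then also have the same level-$k$ blocks, up to $O(1)$ exceptions caused by their tags.

Suppose for a moment that the two quarters are independent, and that in the first one each level-$(k-1)$ core occurs $O(M2^{-m_{k-1}})$ times, as in (a).
Reveal the $2M$ cores of the second quarter one by one.
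Each of them forms, with its predecessor, a pair of cores present in the first quarter with conditional probability $O(M2^{-2m_{k-1}})=O(2^{-k})$.
This happens at least $(1+k^{-1/2})M$ times with probability at most
\[
2^{2M}\,O(2^{-k})^{(1+k^{-1/2})M}=2^{-(k+\sqrt k-O(1))M}.
\]
The true joint distribution of the two cores is at most $Q$ times the product distribution, so the true probability is at most $2^{-(\sqrt k-O(1))M}$.
The aligned pairs already account for $M$ of these events.
So at most $M/\sqrt k$ misaligned pairs of a quarter occur in its partner.

Discard the pairs involved in coincidences or having a value that occurs three times, and the misaligned pairs repeated in a partner.
Discard also the $O(k)$ exceptions caused by tags, the $O(k)$ junctions between quarters together with their copies, and the at most two special blocks that are only partly in $R$.
This removes $O(\sqrt k\,M)=o(P)$ pairs.
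Each of them affects $O(1)$ of the remaining level-$k$ blocks, and all other level-$k$ blocks are twins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Number the letters $i=1,\dots,2^{10}$, and replace letter $i$ by the codeword $0^{2^i}1^{2^i}$.
Let $\bar\ell$ be the mean length of a codeword.
Make the binary process stationary in the standard way, by weighting the first codeword with its length and starting at a uniform place inside it.
The result is ergodic, and by Abramov's formula~\cite{Pet} its entropy rate $h$ is that of the letter source divided by $\bar\ell$.
The weighting is bounded, so Lemma~\ref{lem:sample} still holds.

For a stage $k$, let $S$ be the prefix that ends with the code of $R$.
With probability $1-o(1)$, the conclusions of Lemma~\ref{lem:sample} hold, and the frequencies of one- and two-letter words in $R$ are within $o(1)$ of their probabilities.
Assume this.
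Then $n=(1+o(1))\bar\ell\,P2^k$, so
\begin{equation}\label{eq:nh}
nh\le(1+o(1))P2^kh_0=(1+o(1))P\kappa .
\end{equation}

\emph{Codewords.}
Here we measure frequencies relative to $|R|$ and ignore terms $o(1)$.
Every letter has frequency $2^{-10}$, and by Lemma~\ref{lem:blocks} every two-letter word has frequency at most $2^{-15}$.
Suppose that \RePair has so far only doubled: $t$ times in the runs of zeros and $t'$ times in the runs of ones.
Thus a run of zeros is a single symbol or a power of the symbol for $0^{2^t}$, and similarly for ones.
Put $e=2^{10}-\min(t,t')$.
Some doubling pair has frequency $(2^e-1)2^{-10}$.
Any other pair occurs at most once per codeword, and its first symbol is present in at most $e+1$ different codewords.
So its frequency is at most $(e+1)2^{-10}$, and doubling continues until $e\le2$.

From then on, the first and the last symbol of a codeword each determine the codeword up to three possibilities.
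A pair across two codewords contains $10$, so it does not occur inside a codeword, and its frequency is at most $9\cdot2^{-15}<2^{-10}$.
A codeword that is not yet a single symbol contains a pair of frequency at least $2^{-10}$.
Hence every complete codeword becomes a single symbol before any two are joined.

\emph{Levels $j\le k-2$.}
Suppose that the working string is the sequence of level-$j$ blocks of $R$, except for $O(j+1)$ symbols at its ends, and that only aligned level-$j$ pairs have been replaced since.
The types prevent such a replacement at a misaligned place.
By Lemma~\ref{lem:sample}(a), an aligned pair that has not been replaced has at least $(4k-1)3e_j-O(k)$ disjoint occurrences.
Any other pair of symbols, away from the ends, determines a misaligned level-$j$ pair at its middle cut.
So it occurs at most $(4k+1)(2e_j+1)+O(k)$ times, which is fewer.
Therefore all aligned pairs are replaced first, and the working string reaches level $j+1$, with $O(1)$ more symbols left over at the ends.

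\emph{The last level.}
The working string now consists of level-$(k-1)$ blocks, and the symbols at its ends spoil only $O(k)$ twins.
The cuts at the ends of any other twin are never removed, because a pair of symbols across such a cut contains a misaligned pair that occurs only once.
The twin itself is a repeated pair.
So it eventually gets a nonterminal that occurs exactly twice in $S'$.
Since $\log P=(1-o(1))\kappa$, we obtain
\[
N\ge(\tfrac12-o(1))P,\qquad \rhs,\ |S'|\ge(1-o(1))P,\qquad |S'|H_0(S')\ge(1-o(1))P\kappa .
\]
Let $U$ be the concatenation of the rules of the twins.
It has $(1-o(1))P$ symbols, each occurring $O(P2^{-m_{k-1}})$ times, so $|U|H_0(U)\ge(\frac12-o(1))P\kappa$.
By concavity of entropy, $|S_G|H_0(S_G)\ge|S'|H_0(S')+|U|H_0(U)$.

Thus the incremental and entropy encodings take at least $(\frac32-o(1))P\kappa$ bits, and the two naive ones at least $(2-o(1))P\kappa$ bits.
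These events have probability tending to $1$, so almost surely they occur at infinitely many stages.
Comparing with~\eqref{eq:nh} completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:sync}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Put $r(s)=\lceil Bs^\alpha\rceil$, and let $p(s)$ be the probability that a word of length $r(s)$ is not synchronizing for $D_s$.
It suffices to prove $p(s)\le1/(2C)$.
Indeed, by Lemma~\ref{lem:source}(a), $t$ consecutive words of this length then all fail with probability at most $(Cp(s))^t\le2^{-t}$.
Choose $s_0\ge K$ so that for $s>s_0$ at most $n/(16C)$ intervals of length $\lceil s^\alpha\rceil$ are crossed.
This choice does not depend on $B$.

\emph{Times $s\le s_0$.}
Such a list has at most $g=O(2^{s_0})$ rules, with expansions of length at most $\ell_0=As_0$.
We first find a word $u^*$ of positive probability with the following property: before any step $j$ of such a list, in any text, each occurrence of $u^*$ contains a cut that no occurrence of $\gamma_j$ straddles.

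For \RePair, take a word longer than $2\ell_0$ with no period up to $\ell_0$; one of positive probability exists by Lemma~\ref{lem:source}(b).
It meets at least three symbols.
If all cuts between them were straddled by the same pair, these symbols would be equal and $u^*$ would have a short period.
For \Greedy, take $u^*=0^{3\ell_0}1^{3\ell_0}$, where $0,1$ are two letters; this is our only use of full support.
There is a cut in the middle third of each run.
If both were straddled, $w_j$ would be a power both of $0$ and of $1$.

Let $u$ contain $2g+1$ occurrences of $u^*$, at distance at least $\ell_0$ from each other and from its ends.
Compare $u$ with $vuv'$.
By induction and Lemma~\ref{lem:split}, after $j$ steps they have common cuts in the $j$-th occurrence from the left and in the $j$-th occurrence from the right.
So the cuts of $u$ in the middle occurrence are forced.
By ergodicity, a word of length at least $B$ contains such occurrences with probability at least $1-1/(2C)$, once $B$ is large.

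\emph{Times $s>s_0$.}
We use induction on $s$.
Split a window of $S$ of length $r(s)$ into five almost equal parts.
For large $B$, each part has length at least $\max(\lceil s^\alpha\rceil,2\ell)$ and at least $r(s)/10\ge Kr(s_1)/20$.
Let $Z$ and $Z'$ be the initial intervals of length $\lceil s^\alpha\rceil$ of the second and the fourth part.
Suppose that the first and the last part are synchronizing for $D_{s_1}$, and that neither $Z$ nor $Z'$ is crossed.

Put the window in any context $T$.
At time $s_1$ there are common cuts in the first and the last part.
If a frontier passed the inner end of $Z$ or $Z'$ in a late step, the first such step would show that one of them is crossed.
So at time $s$ the middle part lies between the frontiers.
It contains an $s$-cut of $S$, and this position is a cut of every $T$.
Hence the window is synchronizing for $D_s$.

By induction and the choice of $K$, each outer part fails with probability at most $1/(8C)$.
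Using the corresponding tests, at most $(2/(8C)+2/(16C))\,n+2n^{3/4}$ windows of $S$ are not synchronizing for $D_s$.
These words form a test as well, so $p(s)\le3/(8C)+3n^{-1/4}\le1/(2C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
For each $t$, condition (B1) concerns at most $2^{s_1/2}+\ell2^{t-W}$ words, each with at most $4n2^{-t}$ open occurrences.
For (B2), use Lemma~\ref{lem:source}(d) with one test for each length and shift.
In total there are $ns^{-\omega(1)}$ bad intervals.

Let $Z=(z_0,z_1]$ be crossed from the left.
The argument uses the direction of replacement only through Lemma~\ref{lem:split}, so the other case is symmetric.
We consider the late steps up to $j^*$, and ``frontier'' means the left one.
Since cuts only disappear, and $S$ and $T$ agree between the two frontiers, the following holds.
\begin{itemize}
\item[$(*)$] Let $x\le z_1+2\ell$ be a cut of $S$ or of $T$ before a step $j\le j^*$. Then $x$ was a common cut at every moment up to then at which the frontier was at most $x$.
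\end{itemize}

\emph{Moves of the frontier.}
Suppose that a late step $j\le j^*$ destroys a common cut $q\in[z_0+\ell,z_1]$.
Then $q$ lies strictly inside an occurrence $(x,y]$ of $w_j$ that is replaced in $S$ or in $T$.
We have $z_0<x<y<z_1+\ell$, so by $(*)$ this interval was open in $S$ at time $s_1$.
It is not bad, so $|w_j|\ge\lambda$ by (B1), and by (B2) it overlaps no other occurrence of $w_j$ in $S$.
The same is true in $T$, which has the same letters within distance $\ell$.
By $(*)$ the position $y$ is a common cut before the step, and so it remains one.

Symbols have length at most $\ell$.
So while the frontier is below $z_0+\ell$, there is a common cut in $[z_0+\ell,z_0+2\ell]$.
By the previous paragraph, the first value $q_0\ge z_0+\ell$ taken by the frontier is at most $z_0+3\ell$.
Let $q_1<\dots<q_r$ be its further values up to $z_1$; then $q_r>z_1-\ell$.
Each $q_i$ with $i\ge1$ is the right end of an occurrence $I_i=(x_i,q_i]\subseteq Z$ of $w_{j_i}$.
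This occurrence is replaced in $S$ or in $T$ in step $j_i$, overlaps no other occurrence of $w_{j_i}$, and satisfies $x_i<q_{i-1}$.
Moreover $j_1<\dots<j_r$.

For $x\in(q_0,q_r]$ define $i(x)$ by $q_{i(x)-1}<x\le q_{i(x)}$, and let $t(x)=\theta_{j_{i(x)}}$.
This is the time at which the frontier reaches $x$.
It is nondecreasing in $x$ and lies in $(s_1,s]$.

\emph{Near misses.}
Let $I_i$ be replaced in $T$, with $x_i>q_0$.
By $(*)$ it is open in $S$ before step $j_{i(x_i)}$.
Before step $j_i$ the position $x_i$ is a cut of $T$ to the left of the frontier, so it is not a cut of $S$, and $I_i$ is not replaced in $S$.
Thus $I_i$ is a near miss with delay $t(q_i)-t(x_i)$.

If $I_i$ and $I_{i+1}$ are both replaced in $S$, then $I_i\subset I_{i+1}$, because $I_{i+1}$ contains the symbol ending at $q_i$.
So a run of such moves advances the frontier by less than $\ell$ in total.
Given an interval $(x,x+3\ell]\subseteq(q_0,q_r]$, consider the first move that ends beyond $x+\ell$, and from it on the first move made in $T$.
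The interval $I_i$ of that move satisfies $x<x_i<q_i\le x+3\ell$.
Since $q_r-q_0\ge|Z|-4\ell$ and $|Z|\ge20\ell$, we find $2m$ disjoint near misses in this way.
Their delays sum to at most $s$, so at least $m$ of them have delay at most $s/m$.

\emph{Staircase.}
For $p\in(q_0,q_r]$ let $p^-=x_{i(p)}$.
Start from $q_r$ and iterate this map as long as the values exceed $q_0$.
Every $p$ obtained is a cut of $S$ or of $T$ before step $j_{i(p)}$.
Take consecutive values $p^-<p$, and let $i=i(p)$.
Each of the positions $p^-<q_{i-1}<p$ is a cut of $S$ or of $T$ before step $j_i$.
By $(*)$, the interval $(p^-,p]$ is open in $S$ before step $j_{i(p^-)}$, hence at the integer time $\lceil t(p^-)\rceil-1\ge s_1$.
It is contained in $I_i$ and is not bad.
So its length lies in $[\lambda,\ell]$, and by (B1) and Lemma~\ref{lem:time}(b),
\[
t(p^-)-1-W\le\iota(S(p^-,p])\le t(p)+\log(2\ell).
\]
The iteration covers a distance of at least $|Z|-5\ell$ in steps of at most $\ell$.
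So it gives a staircase with at least $m$ steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
We first count the near misses with delay $\eta\le1$.
Fix a step $j$ of $D_s$ with $e$ of them, and let $j'$ be the first step with $\theta_{j'}\ge\theta_j-\eta$.
By Lemma~\ref{lem:time}, the rules have total length at most $\Delta=O(\ell2^s)$ throughout $D_s$.
So step $j$ replaces at least $f(\gamma_j)-\Delta>0$ occurrences in the working string.
These occurrences and the near misses are pairwise disjoint, and all are open before step $j'$.
By Lemma~\ref{lem:split} they then carry the same sequence of symbols, which has length at least $|\gamma_j|$.
In step $j'$, \Greedy could have chosen this sequence, and \RePair its first pair.
In both cases
\[
(e+f(\gamma_j)-\Delta-1)(|\gamma_j|-1)\le\tau_{j'}\le2^\eta(f(\gamma_j)-1)(|\gamma_j|-1).
\]
Hence $e\le\eta f(\gamma_j)+\Delta$.
By Lemma~\ref{lem:time}(a), there are $O(\eta n+\ell4^s)$ near misses in total.

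Now take intervals of length $s^4$ in Lemma~\ref{lem:cross}.
Then $m=\Theta(s^3)$ and $\eta=s/m=\Theta(s^{-2})$.
As $n\ge2^{5s}$, there are $O(n/s^2)$ near misses.
Each lies in at most $s^4$ of the intervals, so $O(n/s^2)\cdot s^4/m=O(n/s)$ intervals contain $m$ of them.
Only $ns^{-\omega(1)}$ intervals meet a bad one.
So $O(n/s)$ intervals are crossed, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boot}]
Choose $\delta$ with $2-\beta<\delta<1/\alpha$.
Apply Lemma~\ref{lem:local} with $x=s$ and $\rho=\lfloor\lambda/2\rfloor$.
For large $s$ we have $s'\le s_1$, so every $s_1$-cut is an $s'$-cut.

Consider the intervals $Z$ of length $\lceil s^\beta\rceil$.
Discard those that meet a bad interval, contain an unmarked $s'$-cut, or contain a word of length in $[\lambda,\ell]$ with $|\iota-\iota_\rho|>W$.
By Lemmas~\ref{lem:cross}, \ref{lem:local} and~\ref{lem:source}(c), this discards $ns^{-\omega(1)}$ intervals.
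Every remaining crossed interval contains a staircase of marked positions with $m=\Theta(s^{\beta-1})$ steps.

Put $V=s/m=\Theta(s^{2-\beta})$, which exceeds $3W$ for large $s$, and put $g_i=\lfloor t_i/V\rfloor$.
Then $0\le g_0\le\dots\le g_m\le m$, and
\[
\iota_\rho(u_i)\in J_i=\bigl[(g_{i-1}-1)V,\ (g_i+2)V\bigr].
\]
There are at most $2^{2m+1}$ sequences $(g_i)$, and two directions of the staircase.
For each sequence $\sum_i(|J_i|+1)\le5mV$, so $\prod_i(|J_i|+1)\le(5V)^m$.
By Lemma~\ref{lem:marks}, the probability that a sequence of marked positions of this kind, with gaps in $[\lambda,\ell]$, has its leftmost point at a given position is at most
\[
2^{2m+2}\bigl(5Cd\,V\mu(F)\bigr)^m=\bigl(O(s^{2-\beta-\delta})\bigr)^m=s^{-\omega(1)}.
\]
This event depends on $m\ell+2\rho$ letters, so it is a test.
Hence it holds at $ns^{-\omega(1)}$ positions of $S$.
So $ns^{-\omega(1)}$ intervals $Z$ are crossed, and Lemma~\ref{lem:reduce} shows that $\beta$ is admissible.
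\end{proof}

\end{document}
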